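\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{theorem}{section} \numberwithin{lemma}{section}

\begin{document}

\title[Quenching rates]{All quenching rates for singular wave
equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the power rates at which a positive $C^1$ solution of
$u_{tt}-u_{xx}=-u^{-p}$, $p>1$, can reach zero. At every
non-characteristic point, and in particular at the first quenching
time, the exponent is $2/(p+1)$ and the solution is asymptotic to a
Lorentz transform of the ODE solution. This proves, for all
solutions, the rate predicted by formal asymptotics for the
hyperbolic MEMS equation ($p=2$). We also show that characteristic
quenching points exist, even for smooth data, and that the possible
exponents at such points fill exactly the interval $[1/(p+1),\,1/p)$.
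\end{abstract}
\maketitle

\section{Introduction}

Let $p>1$. This paper describes how positive solutions of the problem
\[
\left\{
\begin{array}{l}
u_{tt}-u_{xx}=-u^{-p},\qquad x\in{\bf R},\ t>0,\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x),
\end{array}
\right. \leqno(1.1)
\]
reach the value zero. Our only hypothesis on the data is
\[
u_0\in C^1({\bf R}),\qquad u_0>0,\qquad u_1\in C({\bf R}).
\leqno(1.2)
\]
The vanishing of $u$ is called quenching, or touchdown. For $p=2$,
(1.1) is the basic undamped model of a micro-electro-mechanical
system (MEMS), and $u$ is the gap between a membrane and a rigid
plate. The equation has the solutions
\[
u=\kappa\,(T-t)^{2/(p+1)},\qquad
\kappa=\Big(\frac{(p+1)^2}{2(p-1)}\Big)^{1/(p+1)}, \leqno(1.3)
\]
and the question is whether every solution quenches in this way.

By a solution we mean a positive $C^1$ function which satisfies
d'Alembert's integral equation. The maximal solution is defined on a
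set
\[
D=\{(x,t):\ 0\le t<T(x)\},
\]
where either $T\equiv\infty$ or $T$ is $1$-Lipschitz (see [A]). In the
second case we write $\Gamma$ for the graph of $T$. A point $x_0$, or
$(x_0,T(x_0))$, is \emph{non-characteristic} if
$T(x)\ge T(x_0)-d\,|x-x_0|$ near $x_0$ for some $d<1$. Otherwise it is
\emph{characteristic}. A local minimum point of $T$ is always
non-characteristic.

Quenching for wave equations goes back to Chang and Levine [CL], who
showed in 1981 that it occurs in the Dirichlet problem on a long
interval. Further conditions for quenching and for global existence
were given by Smith [S] and by Liang, Li and Zhang [LLZ]. The
singularity itself was studied for $p=2$ by Kavallaris, Lacey,
Nikolopoulos and Tzanetis [KLNT]. They excluded nonconstant smooth
self-similar profiles, and they obtained the rate $(T-t)^{2/3}$ and a
final profile of order $|x|^{4/3}$ from a formal expansion and from
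numerical computations. Gimperlein, He and Lacey [GHL] extended the
formal analysis to higher dimensions. The recent survey of Zaag [Z]
lists the hyperbolic MEMS model among the problems still to be
addressed. We know of no proof of the rate for general solutions.

Much more is known when the solution becomes infinite. Caffarelli and
Friedman [CF] proved, for a class of power-like nonlinearities in one
dimension, that the blow-up curve is $C^1$ and spacelike. The
nonlinearity $e^u$ was treated by Godin [G] and by Azaiez, Masmoudi and
Zaag [AMZ]. For $|u|^{p-1}u$, Merle and Zaag [MZ1], [MZ2] described all
blow-up points, and showed that characteristic points require a change
of sign. Kadar and Li [KL] proved that the blow-up surface stays smooth
under small smooth perturbations of ODE blow-up. These results do not
cover (1.1), and the answer for (1.1) turns out to be different.

\begin{theorem}
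Let $p>1$, let the data satisfy (1.2), and suppose that $T$ is finite.
Then $u$ extends to $D\cup\Gamma$ as a locally H\"older continuous
function with exponent $1/(p+1)$. Moreover:

(a) If $x_0$ is non-characteristic, there is $\mu>0$ such that
$T\in C^{1,\mu}$ and $|T'|<1$ near $x_0$. With $\tau=T(x)-t$, we have
\[
\aligned
u(x,t)&=\kappa\Big(\frac{\tau}{\sqrt{1-T'(x)^2}}\Big)^{2/(p+1)}
\big(1+O(\tau^\mu)\big),\\
u_t(x,t)&=-\frac{2}{p+1}\,\frac{u(x,t)}{\tau}\,\big(1+O(\tau^\mu)\big)
\endaligned
\leqno(1.4)
\]
as $\tau\to0^+$, uniformly for $x$ near $x_0$. If the data are
$C^\infty$, then $T$ is $C^\infty$ near $x_0$.

(b) If $x_0$ is characteristic, then
$(T(x_0)-t)^{-1/p}\,u(x_0,t)\to\infty$ as $t\to T(x_0)$.
\label{th1}
\end{theorem}

Let us say that $u$ \emph{quenches at $x_0$ with exponent $\theta>0$}
if $(T(x_0)-t)^{-\theta}u(x_0,t)$ stays between two positive constants
as $t\to T(x_0)$. At a characteristic point, Theorem \ref{th1} forces
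$1/(p+1)\le\theta<1/p$. Although the nonlinearity has one sign, all of
these exponents occur.

\begin{theorem}
Let $p>1$ and $1/(p+1)\le\theta<1/p$. There are data satisfying (1.2)
for which $u$ quenches with exponent $\theta$ at a characteristic
point. For $\theta=1/(p+1)$ the data can be taken $C^\infty$, and
quenching with this exponent takes place along a whole lightlike
segment of $\Gamma$.
\label{th2}
\end{theorem}

The set of quenching exponents of (1.1) is therefore exactly
\[
\Big[\frac1{p+1},\ \frac1p\Big)\ \cup\ \Big\{\frac2{p+1}\Big\}.
\]
At the first quenching time only the last value is possible. For the
boundary value problem of [CL] and [KLNT] this gives the following
statement. (A positive constant in front of $u^{-p}$ is removed by
scaling.)

\begin{corollary}
Let $p>1$ and $t_*<\infty$. Let $u$ be a positive $C^1$ solution of
$u_{tt}-u_{xx}=-u^{-p}$ in $[0,L]\times[0,t_*)$ with
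$u(0,t)=u(L,t)=1$ and $\inf u=0$. Then $u$ stays away from zero near
$x=0$ and $x=L$, and
\[
\lim_{t\to t_*}\ (t_*-t)^{-2/(p+1)}\min_{0\le x\le L}u(x,t)=\kappa .
\]
\label{cor}
\end{corollary}

Formula (1.4) also gives the final profile. If the data are smooth,
$T'(x_0)=0$ and $T''(x_0)>0$, then $u(x,T(x_0))$ is asymptotic to a
constant times $|x-x_0|^{4/(p+1)}$, in agreement with [KLNT]. Our
arguments are one-dimensional and do not address the conjectures of
[GHL] in higher dimensions. We also leave open which exponents in
$(1/(p+1),1/p)$ occur for $C^\infty$ data.

Theorem \ref{th1} is proved in Section 2, and the other two statements
in Section 3. As in [CF], [G] and [AMZ], we start from the monotonicity
of the first derivatives along characteristics. The type of a quenching
point is decided by the integrals of $u^{-p}$ along its two backward
characteristics. When both diverge, we normalize the two characteristic
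derivatives so that each is a weighted average of earlier values of the
reciprocal of the other (see (2.8)). This gives a maximum principle,
and Doeblin's classical argument for Markov chains then gives
convergence. No Lyapunov functional and no classification of
self-similar solutions is needed.

\section{Proof of Theorem~\ref{th1}}

We divide the argument into six steps. The letters $c$ and $C$ denote
positive constants which may change from line to line.
\medskip

{\bf Step 1.}
\medskip

We first prove the H\"older estimate. Put
\[
\xi=\frac{t-x}2,\qquad \eta=\frac{t+x}2,\qquad A=-u_\xi,\qquad
B=-u_\eta .
\]
Unless the variables $x,t$ are shown, functions are written in the
coordinates $(\xi,\eta)$. The equation becomes
\[
A_\eta=B_\xi=u^{-p}. \leqno(2.1)
\]
The set $D$ is relatively open in $\{t\ge0\}$ and contains the closed
backward characteristic triangle of each of its points. Fix a large $R$,
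let $D_R=D\cap\{|x|+t\le R\}$, and let $K$ be a bound for $|A|$ and $|B|$
on $\{t=0,\ |x|\le R\}$. By (2.1),
\[
A\ge-K,\qquad B\ge-K\qquad{\rm in}\ D_R. \leqno(2.2)
\]

\begin{lemma}
If $(\xi_1,\eta_1)\in D_R$ and $0<y\le\xi_1+\eta_1$, then
\[
|u(\xi_1,\eta_1-y)-u(\xi_1,\eta_1)|\le C(p,R,K)\,y^{1/(p+1)}.
\]
\end{lemma}

\begin{proof}
Consider the strip
\[
S_y=\{\eta_1-y\le\eta\le\eta_1,\ -\eta\le\xi\le\xi_1\},
\]
which has area at most $Ry$, and let
$N(y)=\iint_{S_y}u^{-p}\,d\xi d\eta$. By (2.1),
\[
\Big|\int_{\eta_1-y}^{\eta_1}B(\xi_1,\eta)\,d\eta-N(y)\Big|\le Ky .
\leqno(2.3)
\]
So it is enough to bound
\[
\Lambda=\sup_{0<y\le\xi_1+\eta_1}y^{-1/(p+1)}N(y).
\]
This number is finite, since $u^{-p}$ is bounded on the backward triangle
of $(\xi_1,\eta_1)$.

Let $G=u^{1-p}/(p-1)$. Then $(B^2/2)_\xi=Bu^{-p}=G_\eta$. Multiply this
identity by $\eta_1-\eta$ and integrate over $S_y$. When the right side
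is integrated by parts in $\eta$, the boundary term is nonpositive.
With H\"older's inequality we get
\[
\aligned
\int_{\eta_1-y}^{\eta_1}(\eta_1-\eta)B(\xi_1,\eta)^2\,d\eta
&\le K^2y^2+2\iint_{S_y}G\,d\xi d\eta\\
&\le K^2y^2+C\,N(y)^{(p-1)/p}\,y^{1/p}.
\endaligned
\]
Now use (2.3) for $y$ and $y/2$, and the Cauchy--Schwarz inequality on
the interval $y/2\le\eta_1-\eta\le y$. This gives
\[
N(y)-N(y/2)\le Cy+C\,N(y)^{(p-1)/(2p)}\,y^{1/(2p)}.
\]
Since $\frac{p-1}{2p(p+1)}+\frac1{2p}=\frac1{p+1}$, it follows that
\[
\Lambda\le2^{-1/(p+1)}\Lambda+C+C\Lambda^{(p-1)/(2p)}.
\]
Hence $\Lambda\le C$.
\end{proof}

The same estimate holds with $\xi$ and $\eta$ exchanged. Two points of
$D_R$ can be joined in $D_R$ by at most two characteristic segments and
a segment of the initial line, with total length comparable to their
distance. Therefore $u$ is H\"older continuous in $D_R$ with exponent
$1/(p+1)$. It extends to $D\cup\Gamma$, and the first assertion of the
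theorem is proved.

We record one consequence:
\[
u\ \hbox{has a zero in the closed backward triangle of each}\
P\in\Gamma. \leqno(2.4)
\]
Indeed, suppose that $u\ge2\varepsilon>0$ on that triangle. Problem (1.1)
with $u^{-p}$ replaced by the Lipschitz function
$\max(u,\varepsilon)^{-p}$ has a unique global $C^1$ solution. This
solution equals $u$ on the triangle, so it exceeds $\varepsilon$ on a
slightly larger triangle. Then $P\in D$, a contradiction.
\medskip

{\bf Step 2.}
\medskip

Call $P\in\Gamma$ a \emph{first point} if the two backward
characteristics from $P$, with $P$ removed, lie in $D$. Every
non-characteristic point is a first point. By (2.4), $u(P)=0$ at a first
point. We take $R$ so large that (2.2) holds near $P$, and translate the
coordinates $(\xi,\eta)$ so that $P=(0,0)$. Define
\[
I=\int_{-\varepsilon}^0u(0,\eta)^{-p}\,d\eta,\qquad
J=\int_{-\varepsilon}^0u(\xi,0)^{-p}\,d\xi .
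\]
Whether these integrals are finite does not depend on the small number
$\varepsilon>0$.

\begin{lemma}
Let $P=(0,0)$ be a first point.

(i) If $I=\infty$, then $A\to\infty$ as $(\xi,\eta)\to P$ in $D$.

(ii) If $I<\infty$, then $|\eta|^{-1/p}u(0,\eta)\to\infty$ as
$\eta\to0^-$.

(iii) If $P$ is non-characteristic, then $I=J=\infty$.

\noindent Statements (i) and (ii) also hold for $J$, $B$ and $u(\xi,0)$.
\end{lemma}

\begin{proof}
(i) Fix $\eta_1\in(-\varepsilon,0)$. By (2.1) and (2.2), at points of $D$
close to $P$ we have
$A(\xi,\eta)\ge-K+\int_{-\varepsilon}^{\eta_1}u(\xi,\eta')^{-p}d\eta'$.
The integral is continuous at $\xi=0$. Let $(\xi,\eta)\to P$, and then
let $\eta_1\to0$.

(ii) By (2.2), $u(0,\eta')\le u(0,\eta)+K|\eta|$ for $\eta<\eta'<0$. Thus
\[
|\eta|\,\big(u(0,\eta)+K|\eta|\big)^{-p}\le
\int_\eta^0u(0,\eta')^{-p}\,d\eta'\longrightarrow0 .
\]
The claim follows because $p>1$.

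(iii) We first show that
\[
\frac{u(\xi,0)}{|\xi|}\to\infty\quad(\xi\to0^-),\qquad
\frac{u(0,\eta)}{|\eta|}\to\infty\quad(\eta\to0^-). \leqno(2.5)
\]
By symmetry we consider only the first limit. If $J<\infty$, it follows
from (ii). Suppose $J=\infty$. Since $P$ is non-characteristic, there is
$c>0$ such that $(\xi,c|\xi|)\in D$ for all small $\xi<0$. As $u$ is
positive at this point,
\[
u(\xi,0)\ge\int_0^{c|\xi|}B(\xi,\eta)\,d\eta ,
\]
and the limit follows from (i).

For $\xi,\eta<0$, (2.2) gives $u(\xi,\eta)\ge u(\xi,0)-K|\eta|$ and
$u(\xi,\eta)\ge u(0,\eta)-K|\xi|$. Add these inequalities and use (2.5).
For small $\varepsilon$ we obtain
\[
u(\xi,\eta)\ge\tfrac14\,u(0,\eta),\qquad-\varepsilon\le\xi,\eta<0 .
\]
If $I$ were finite, then $A(\xi,0)\le A(\xi,-\varepsilon)+4^pI$ would be
bounded above. Since $u(P)=0$, this would give $u(\xi,0)\le C|\xi|$,
contrary to (2.5). So $I=\infty$, and likewise $J=\infty$.
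\end{proof}

In Steps 3--5 we prove the conclusions of part (a) at \emph{any} first
point $P$ with $I=J=\infty$. By Lemma 2.2 (iii) this proves (a). It also
shows that every such point is non-characteristic.
\medskip

{\bf Step 3.}
\medskip

Let $a=2/(p+1)$ and $b=1-a$, so that $ap=1+b$ and $\kappa^{p+1}ab=1$.
Define $\sigma$, $X$, $Y$ by
\[
u=\kappa\sigma^a,\qquad X=-\sigma_\xi=\frac{\sigma^bA}{\kappa a},\qquad
Y=-\sigma_\eta=\frac{\sigma^bB}{\kappa a}. \leqno(2.6)
\]
For the solution (1.3) we have $\sigma=T-t$ and $X=Y=1$. Equation (2.1)
says that $(\sigma^{-b}X)_\eta=(\sigma^{-b}Y)_\xi=b\sigma^{-b-1}$, that is,
\[
X_\eta=Y_\xi=\frac b\sigma\,(1-XY). \leqno(2.7)
\]

By Lemma 2.2 (i) we can fix $\varepsilon>0$ such that $X,Y>0$ in
$D\cap[-\varepsilon,\varepsilon]^2$. Since $P$ is a first point, there is
$\varepsilon'\in(0,\varepsilon]$ such that $(-\varepsilon,\varepsilon')$
and $(\varepsilon',-\varepsilon)$ belong to $D$. Let
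\[
Q=D\cap[-\varepsilon,\varepsilon']^2,\qquad Z=1/Y .
\]
In $Q$, the derivatives $(\sigma^{-b})_\eta=b\sigma^{-b-1}Y$ and
$(\sigma^{-b})_\xi=b\sigma^{-b-1}X$ are positive, and
\[
\aligned
(\sigma^{-b}X)(\xi,\eta)&=(\sigma^{-b}X)(\xi,\eta_0)
+\int_{\eta_0}^{\eta}\big(Z\,(\sigma^{-b})_\eta\big)(\xi,\eta')\,d\eta',\\
(\sigma^{-b}Y)(\xi,\eta)&=(\sigma^{-b}Y)(\xi_0,\eta)
+\int_{\xi_0}^{\xi}\big(X^{-1}(\sigma^{-b})_\xi\big)(\xi',\eta)\,d\xi'.
\endaligned
\leqno(2.8)
\]
Thus, for $\eta\ge\eta_0$, the value $X(\xi,\eta)$ is a weighted average
of $X(\xi,\eta_0)$, which has positive weight, and of values of $Z$. In
the same way, for $\xi\ge\xi_0$, the value $1/Z(\xi,\eta)$ is a weighted
average of $1/Z(\xi_0,\eta)$, with positive weight, and of values of
$1/X$.

\begin{lemma}
Let $\Pi=[\xi_0,\xi_1]\times[\eta_0,\eta_1]\subset
[-\varepsilon,\varepsilon']^2$ be a rectangle whose bottom side
$\eta=\eta_0$ and left side $\xi=\xi_0$ lie in $D$. Let $0<m\le m'$. If
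$m\le X\le m'$ on the bottom side and $m\le Z\le m'$ on the left side,
then $m\le X\le m'$ and $m\le Z\le m'$ in $D\cap\Pi$.
\end{lemma}

\begin{proof}
The set $D\cap\Pi$ is a union of compact rectangles with lower left
corner $(\xi_0,\eta_0)$. Let $S$ be the maximum of $\max(X,Z)$ on one of
them, and suppose that $S>m'$. The first averaging property gives $X<S$
at every point of this rectangle, and the second gives $1/Z>1/S$. This
contradicts the definition of $S$. The lower bound is proved in the same
way.
\end{proof}

Applying the lemma to $[-\varepsilon,\varepsilon']^2$, we find $M\ge1$
such that
\[
M^{-1}\le X,\,Y\le M\qquad{\rm in}\ Q. \leqno(2.9)
\]
We claim that
\[
\sigma=0\qquad{\rm on}\ \Gamma\cap[-\varepsilon,\varepsilon']^2.
\leqno(2.10)
\]
Let $P_1$ belong to this set. By (2.4), $u$ vanishes at some point $P_2$
of the closed backward triangle of $P_1$. Every point of this triangle
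outside the square lies in the backward triangle of
$(-\varepsilon,\varepsilon')$ or of $(\varepsilon',-\varepsilon)$, hence
in $D$. So $P_2$ is in the square, where $u$ decreases in both variables.
Therefore $u(P_1)\le u(P_2)=0$.
\medskip

{\bf Step 4.}
\medskip

We now show that $X$ and $Z$ have a common limit at each point
$P_1\in\Gamma$ near $P$. All constants in this step are independent of
$P_1$. Move the origin to $P_1$, put $\gamma=1/(2M^2)$, and for
$0<r\le r_0$ let
\[
Q_r=D\cap[-r,\gamma r]^2 .
\]
Here $r_0$ is small and fixed, so that these squares lie in the square
of Step 3. By (2.9) and (2.10), $\sigma\le2Mr$ in $Q_r$ and
$\sigma(-r,0)\ge r/M$. As $\eta$ increases from $0$ to $\gamma r$, the
value $\sigma(-r,\eta)$ drops by at most $r/(2M)$, so this segment cannot
reach $\Gamma$. Hence the left side of the square, and likewise its
bottom side, lie in $D$, and $\sigma\ge r/(2M)$ on them.

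Let $[m_r,m_r']$ be the smallest closed interval containing all values of
$X$ and $Z$ in $Q_r$. Let $(\phi,\psi)$ be either of the two pairs
\[
(X-m_r,\ Z-m_r),\qquad(m_r'-X,\ m_r'-Z).
\]
These functions are nonnegative in $Q_r$. From (2.8) we have
\[
(\sigma^{-b}\phi)_\eta=\psi\,(\sigma^{-b})_\eta,\qquad
(\sigma^{-b}\psi/Z)_\xi=(\phi/X)\,(\sigma^{-b})_\xi .
\]
Let $\Omega$ be the set of points of $[-r,\gamma r/2]^2$ with
$\xi\le-r/2$ or $\eta\le-r/2$. In $\Omega$ we have
$r/(4M)\le\sigma\le2Mr$. Integrating the last identities and using (2.9),
we find that in $\Omega$
\[
\phi(\xi,\eta)\ge\frac cr\int_{-r}^\eta\psi(\xi,\eta')\,d\eta',\qquad
\psi(\xi,\eta)\ge\frac cr\int_{-r}^\xi\phi(\xi',\eta)\,d\xi'.
\leqno(2.11)
\]

Denote by a bar the mean value over $[-r,-3r/4]^2$. Inserting the second
inequality of (2.11) into the first, we get $\phi\ge c\bar\phi$ at all
points of $\Omega$ with $\xi,\eta\ge-3r/4$. These points include the
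bottom side of $Q_{r/2}$. The second inequality then gives
$\psi\ge c\bar\phi$ on the left side of $Q_{r/2}$. By Lemma 2.3 there is
therefore $c\in(0,1/2)$ such that
\[
m_{r/2}-m_r\ge c\,(\bar X-m_r),\qquad
m_r'-m_{r/2}'\ge c\,(m_r'-\bar X).
\]
Adding, we obtain $m'_{r/2}-m_{r/2}\le(1-c)(m_r'-m_r)$. By iteration
there are $\mu\in(0,1)$ and $\lambda=\lambda(P_1)\in[M^{-1},M]$ such that
\[
|X-\lambda|+|Y-\lambda^{-1}|\le Cr^\mu\qquad{\rm in}\ Q_r. \leqno(2.12)
\]

Write $P_1=(x_1,T(x_1))$ in the variables $x,t$. Let $(x_2,T(x_2))$ be a
nearby point of $\Gamma$, with null coordinates $(\xi_2,\eta_2)$. Since
$T$ is $1$-Lipschitz, $\xi_2\eta_2\le0$ and
$|\xi_2|+|\eta_2|=|x_2-x_1|$. The function $\sigma$ vanishes at both
points. We integrate $d\sigma=-X\,d\xi-Y\,d\eta$ along the two backward
characteristic segments which join them. By (2.12),
\[
\lambda\xi_2+\lambda^{-1}\eta_2=O(|x_2-x_1|^{1+\mu}).
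\]
Equivalently,
\[
T(x_2)-T(x_1)=\frac{\lambda^2-1}{\lambda^2+1}\,(x_2-x_1)
+O(|x_2-x_1|^{1+\mu}).
\]
The error is uniform, so $T\in C^{1,\mu}$, and
$T'(x_1)=(\lambda^2-1)/(\lambda^2+1)$ lies in $(-1,1)$. At the point
$x=x_1$, $t=T(x_1)-\tau$, estimate (2.12) gives
\[
-\sigma_t=\frac{X+Y}2=\frac{\lambda+\lambda^{-1}}2+O(\tau^\mu)
=\big(1-T'(x_1)^2\big)^{-1/2}+O(\tau^\mu).
\]
Integrating in $t$ and recalling (2.6) and (2.10), we obtain (1.4). We
also see that, near $P$,
\[
XY=1+O(\sigma^\mu). \leqno(2.13)
\]
\medskip

{\bf Step 5.}
\medskip

Suppose in this step that the data are $C^\infty$, so that
$u\in C^\infty(D)$. We work in $Q_r$ with $P_1=P$, where $r$ is fixed and
so small that (2.13) holds in $Q_r$. Put
\[
s=-\ln\sigma,\quad f=\ln X,\quad g=\ln Y,\quad\ell=f+g,\quad
h=1-e^{-\ell}.
\]
Then $f$ and $g$ are bounded and $|\ell|+|h|\le Ce^{-\mu s}$. Introduce
the vector fields
\[
V=\frac\sigma Y\,\partial_\eta,\qquad W=\frac\sigma X\,\partial_\xi,
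\qquad\Theta=\frac1Y\,\partial_\eta-\frac1X\,\partial_\xi .
\]
They satisfy $Vs=Ws=1$ and $\Theta s=0$. From (2.7) we compute
$[Y^{-1}\partial_\eta,X^{-1}\partial_\xi]=-(bh/\sigma)\Theta$, and then
\[
Vf=Wg=-bh,\qquad[V,\Theta]=[W,\Theta]=bh\,\Theta. \leqno(2.14)
\]

Define $s_0$ by $e^{-s_0}=r/(4M)$. For $s\ge s_0$, the level set
$\Gamma_s=\{\sigma=e^{-s}\}\cap Q_r$ is a compact arc of an integral curve
of $\Theta$. Its projection on the $\xi$ axis contains $[0,\gamma r]$ and
is contained in $[-r,\gamma r]$. So its length, measured by the flow of
$\Theta$, lies between two positive constants. Both backward
characteristics from a point of $\Gamma_s$ reach $\Gamma_{s_0}$ inside
$Q_r$.

We prove by induction on $k$ that
\[
N_k(s)=\max_{\Gamma_s}\ \max\big(|\Theta^kf|,|\Theta^kg|\big)
\]
is bounded for $s\ge s_0$. This is known for $k=0$. Let $k\ge1$, and
assume it for all smaller orders. By (2.14),
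\[
V\Theta^kf=-b\,\Theta^kh+b\sum_{j=0}^{k-1}\Theta^j(h\,\Theta^{k-j}f),
\]
and the same formula holds with $W,g$ in place of $V,f$. Since
$\Theta h=(1-h)\Theta\ell$, the Leibniz rule and the induction hypothesis
give
\[
V\Theta^kf=-b(\Theta^kf+\Theta^kg)+E_1,\qquad
W\Theta^kg=-b(\Theta^kf+\Theta^kg)+E_2, \leqno(2.15)
\]
where, on $\Gamma_s$,
\[
|E_1|+|E_2|\le C|h|\,N_k(s)+C\sum_{1\le j<k}|\Theta^j\ell| .
\]
In the sup norm on $\Gamma_s$, the interpolation inequality for
derivatives on an interval reads
\[
\|\Theta^j\ell\|\le
C\|\ell\|^{1-j/k}\big(\|\ell\|+\|\Theta^k\ell\|\big)^{j/k}.
\]
Hence $|E_1|+|E_2|\le Ce^{-\mu s/k}(1+N_k(s))$. Integrating (2.15) along
the characteristics, we find $N_k(s)\le H(s)$, where
\[
\aligned
H(s)={}&e^{-b(s-s_0)}N_k(s_0)\\
&+\int_{s_0}^se^{-b(s-s')}
\big[bN_k(s')+Ce^{-\mu s'/k}(1+N_k(s'))\big]\,ds'.
\endaligned
\]
Therefore
\[
H'=b(N_k-H)+Ce^{-\mu s/k}(1+N_k)\le Ce^{-\mu s/k}(1+H).
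\]
It follows that $H$ is bounded, and the induction is complete.

For large $s$, the arc $\Gamma_s$ contains a graph $t=T_s(x)$ over a fixed
neighborhood of $x_0$, and $T_s\to T$ uniformly there. Along $\Gamma_s$,
\[
T_s'=\frac{\Theta t}{\Theta x}=\frac{e^f-e^g}{e^f+e^g},\qquad
\frac d{dx}=\frac1{e^{-f}+e^{-g}}\,\Theta .
\]
So every derivative of $T_s$ is bounded uniformly in $s$. Thus $T$ is
$C^\infty$ near $x_0$, and part (a) is proved.
\medskip

{\bf Step 6.}
\medskip

Let $P=(0,0)$ be a characteristic point. We have to show that
$y^{-1/p}u(-y,-y)\to\infty$ as $y\to0^+$.

Suppose that $P$ is a first point. By Steps 3 and 4, one of the integrals
$I$, $J$ is finite, say $I$. By (2.2), $u(-y,-y)\ge u(0,-y)-Ky$, and the
claim follows from Lemma 2.2 (ii).

Suppose that $P$ is not a first point. By symmetry we may assume that the
backward characteristic $\eta=0$ contains another point of $\Gamma$. Let
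$P'=(\xi',0)$, $\xi'<0$, be the earliest one. Then $P'$ is a first point,
because its other backward characteristic lies in
$\{\xi<0,\ \eta<0\}$, hence in $D$. In particular $u(P')=0$.

The integral $I$ associated with $P'$ is finite. Otherwise Lemma 2.2 (i)
would give $A\ge1$ near $P'$. For a small fixed $\rho>0$ we would then
have $u(\xi'+\rho,\eta)\le u(\xi',\eta)-\rho$ for all small $\eta<0$, and
the right side is negative when $\eta$ is close to $0$.

By Lemma 2.2 (ii), $y^{-1/p}u(\xi',-y)\to\infty$. Finally, $B$ increases
with $\xi$, so for $0<y<|\xi'|$
\[
u(-y,-y)\ge\int_{-y}^0B(-y,\eta)\,d\eta\ge\int_{-y}^0B(\xi',\eta)\,d\eta
=u(\xi',-y).
\]
This proves part (b). \qed

\section{Proof of Theorem~\ref{th2} and Corollary~\ref{cor}}

We construct the examples by prescribing $u$ on the characteristic
$\eta=0$ and solving a Goursat problem toward $\eta<0$. In this direction
the nonlinearity pushes the solution away from zero.
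\medskip

{\bf Step 1.}
\medskip

Let $0<\delta<1$ and $\nu=1/(p+1-\delta)$. As $\delta$ varies, $\nu$ runs
through $(1/(p+1),1/p)$. We use two choices of a function $\beta$ on
$[-1,1]$:
\[
\aligned
&{\rm(P)}\qquad\beta(\xi)=|\xi|^{1/\delta};\\
&{\rm(F)}\qquad\beta(\xi)=e^{1/\xi}\ \ {\rm for}\ \xi<0,\qquad
\beta(\xi)=0\ \ {\rm for}\ \xi\ge0 .
\endaligned
\]
In both cases $\beta\in C^1$ and $|\beta'|\le C\beta^{1-\delta}$. In case
(F), $\delta$ can be chosen freely, and
$|\beta^{(k)}|\le C\beta^{1-k\delta}$ whenever $k\delta<1$.

For $0<\varepsilon\le1$, let $w=w_\varepsilon$ solve
\[
w(\xi,y)=\varepsilon+\beta(\xi)+y+
\int_0^y\!\int_{-1}^\xi w(\xi',y')^{-p}\,d\xi'dy' \leqno(3.1)
\]
in $[-1,1]\times[0,2]$. The solution is obtained by Picard iteration with
$\max(w,\varepsilon)^{-p}$ in place of $w^{-p}$, and it satisfies
$w\ge\varepsilon+\beta$. It is $C^1$, and it is smooth in case (F). The
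constants below do not depend on $\varepsilon$.

From (3.1), $w_\xi\ge\beta'\ge-Cw^{1-\delta}$. Hence
\[
w(\xi',y)^\delta\le w(\xi,y)^\delta+C(\xi-\xi'),\qquad\xi'\le\xi .
\]
We claim that
\[
w_y=1+\int_{-1}^\xi w(\xi',y)^{-p}\,d\xi'\ \ge\ c\,w^{\delta-p}.
\leqno(3.2)
\]
If $\xi\ge-1/2$ and $w(\xi,y)^\delta\le1/2$, this follows by restricting
the integral to $\xi-\xi'\le w(\xi,y)^\delta$. In the remaining cases
$w\ge c$, and it is enough to use $w_y\ge1$. Integration of (3.2) gives
\[
w(\xi,y)\ge c\,y^\nu . \leqno(3.3)
\]

Since $w$ increases with $y$, the formula in (3.2) shows that $w_y$
decreases with $y$. Therefore $w\ge\beta+yw_y$. Together with
$w_{y\xi}=w^{-p}$, this yields
\[
(w_y)_\xi\le\beta^{-p},\qquad
\big((w_y)^{p+1}\big)_\xi\le(p+1)\,y^{-p}. \leqno(3.4)
\]
As $w_y=1$ at $\xi=-1$, the second inequality gives
\[
w_y\le Cy^{-p/(p+1)},\qquad w\le\varepsilon+\beta+Cy^{1/(p+1)}.
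\leqno(3.5)
\]
In case (P) there is a better bound at $\xi=0$. For $y\le1$ let
$r=y^{\delta\nu}$. Use the first inequality of (3.4) on $[-1,-r]$ and the
second on $[-r,0]$. Since $r^{1-p/\delta}=y^{\nu-1}$ and
$ry^{-p}=y^{(\nu-1)(p+1)}$, we get $w_y(0,y)\le Cy^{\nu-1}$. Thus
\[
w(0,y)\le\varepsilon+Cy^\nu,\qquad0\le y\le1 . \leqno(3.6)
\]
\medskip

{\bf Step 2.}
\medskip

Next we show that
\[
|\partial_\xi^kw|\le Cw^{1-k\delta} \leqno(3.7)
\]
for $k=1$ in case (P), and whenever $k\ge1$ and $k\delta<1$ in case (F).
Suppose that (3.7) holds for all orders below $k$; for $k=1$ there is
nothing to assume. By the chain rule and (3.2),
\[
|\partial_y\partial_\xi^kw|=|\partial_\xi^{k-1}(w^{-p})|
\le Cw^{-p-(k-1)\delta}\le Cw^{-k\delta}w_y .
\]
At $y=0$ we have $\partial_\xi^kw=\beta^{(k)}$. Integration in $y$ now
gives (3.7).

By (3.5) and (3.7), the functions $w_\varepsilon$ are bounded and
equicontinuous. Along a sequence $\varepsilon\to0$ they converge uniformly
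to a function which we again call $w$. By (3.3), and because $p\nu<1$,
dominated convergence shows that $w$ satisfies (3.1) with
$\varepsilon=0$. The same bound shows that $w$ is positive and $C^1$ in
the part
\[
\Sigma=\{y>0\}\cup\{\xi<0\}
\]
of the rectangle.

In case (F), $w$ is $C^\infty$ in $\Sigma$. Indeed, taking $\delta$ small
in (3.7), we see that every $\xi$ derivative of $w_\varepsilon$ is
bounded uniformly in $\varepsilon$. On each of the sets $\{y\ge c\}$ and
$\{\xi\le-c\}$, the functions $w_\varepsilon$ have a common positive lower
bound. On these sets the formula for $w_y$ in (3.2) bounds all mixed
derivatives, by induction on the number of $y$ derivatives.

Now put $u(\xi,\eta)=w(\xi,-\eta)$, so that $u_{\xi\eta}=-u^{-p}$. The
segment $\xi+\eta=-1$, $|\xi|\le1$, lies on the line $t=-1$ and
corresponds to a compact subset of $\Sigma$. We take $t=-1$ as the initial
time. The Cauchy data of $u$ on the segment extend to data on ${\bf R}$
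which satisfy (1.2), and which are $C^\infty$ in case (F). By uniqueness,
the maximal solution with these data equals $u$ in
\[
\{\xi+\eta\ge-1,\ \xi\le1,\ \eta<0\}.
\]
Every point $(\xi_0,0)$ with $\beta(\xi_0)=0$ therefore belongs to
$\Gamma$. On the line of constant $x$ through this point, at time $2y$
before quenching, the solution equals
\[
w(\xi_0-y,y)=w(\xi_0,y)+O(y),
\]
because $w_\xi$ is bounded.

In case (P) take $\xi_0=0$. By (3.3) and (3.6), $u$ quenches there with
exponent $\nu$, which is an arbitrary number in $(1/(p+1),1/p)$.

In case (F) take any $\xi_0\in(0,1]$. By (3.5), $w\le Cy^{1/(p+1)}$ for
$\xi\ge0$. Inserting this bound in (3.1), we get
$w(\xi_0,y)\ge c\,\xi_0\,y^{1/(p+1)}$. So $u$ quenches with exponent
$1/(p+1)$ at every point of the lightlike segment $\eta=0$, $0<\xi\le1$.

These exponents are smaller than $2/(p+1)$, so the points are
characteristic by Theorem \ref{th1} (a). Theorem \ref{th2} is proved. \qed
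\medskip

{\it Proof of Corollary \ref{cor}.}
Fix $t_0\in[0,t_*)$ with $t_*-t_0<L/2$ and regard it as the initial time.
Let $(x,t)$ be close to $(0,t_*)$, with $t<t_*$. The proof of Lemma 2.1,
restricted to $0<y\le x$, uses the equation only in strips $S_y$ which lie
in $[0,L]\times[t_0,t_*)$. For $y=x$ it compares $u(x,t)$ with
$u(0,t-x)=1$. Thus $|u(x,t)-1|\le Cx^{1/(p+1)}$, with $C$ independent of
$t$. The endpoint $x=L$ is treated in the same way. This proves the first
assertion.

Since $\inf u=0$, there are sequences with $t_j\to t_*$, $x_j\to x_0$ and
$u(x_j,t_j)\to0$. Consider any such sequence. We have just seen that
$0<x_0<L$. Choose a new $t_0<t_*$ with $t_*-t_0<\min(x_0,L-x_0)$, and
extend the data at time $t_0$ to ${\bf R}$ so that (1.2) holds. The
solution of this Cauchy problem equals $u$ near $(x_0,t_*)$ for $t<t_*$.
Its curve $\Gamma$ satisfies $T(x)\ge t_*=T(x_0)$ near $x_0$. So $x_0$ is
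non-characteristic and $T'(x_0)=0$. By (1.4),
\[
u(x,t)=(\kappa+o(1))\,(T(x)-t)^{2/(p+1)}\qquad{\rm as}\ (x,t)\to(x_0,t_*).
\]
Taking $x=x_0$, we see that the upper limit in the corollary is at most
$\kappa$. In particular $\min_xu(x,t)\to0$. We may therefore apply the
same formula along any convergent sequence of minimum points. As
$T(x)\ge t_*$, the lower limit is at least $\kappa$. \qed

\end{document}
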